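\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{indentfirst}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{rmk}{Remark}
\numberwithin{equation}{section}

\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ba}{\boldsymbol{\alpha}}
\newcommand{\bb}{\boldsymbol{\beta}}
\newcommand{\fl}[1]{\left\lfloor #1\right\rfloor}

\title{\bfseries\large A SHORT PROOF OF THE CABLING INEQUALITY FOR UPSILON}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Chen's inequality between $\Upsilon_{K_{p,q}}(t)$ and $\Upsilon_K(pt)$ for $0\le t\le 2/p$. The cable is drawn as a straight line on a torus, and the Alexander gradings of the two knots are compared by computing one determinant. All $(p,q)$ are treated at once, with no enumeration of generators, no cobordisms, and no input from earlier cabling theorems. As applications, we extend the inequality to the whole interval $[0,2]$, and we show that $\Upsilon_{K_{p,q}}(t)\le\Upsilon_K(pt \bmod 2)+\Upsilon_{T_{p,q}}(t)$ for every knot $K$ when $q>0$.
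\end{abstract}

\section{Introduction}

Knot Floer homology, due to Ozsv\'ath and Szab\'o \cite{OS04b} and to Rasmussen \cite{Ras03}, assigns a bifiltered chain complex $CFK^\infty(K)$ to each knot $K\subset S^3$. Many concordance invariants are read off from this complex. Among them are the integer $\tau(K)$ and the piecewise linear function $\Upsilon_K\colon[0,2]\to\R$ of Ozsv\'ath, Stipsicz, and Szab\'o \cite{OSS17}, whose initial slope is $-\tau(K)$.

This paper concerns the effect of cabling on these invariants. Throughout, $p>0$ and $q$ are coprime integers, and $K_{p,q}$ is the cable that winds $p$ times along $K$. For $\tau$, the following bounds were found by Hedden when $q=pn+1$, and by Van Cott in general. Hom later determined the exact value \cite{Hom14}.

\begin{thm}(\cite{Hed09,VC10})\label{tau}
Every knot $K\subset S^3$ satisfies
\[
p\tau(K)+\frac{(p-1)(q-1)}{2}\le\tau(K_{p,q})\le p\tau(K)+\frac{(p-1)(q+1)}{2}.
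\]
\end{thm}

Chen proved an inequality for $\Upsilon$ whose derivative at $t=0$ is Theorem~\ref{tau}. Our main purpose is to give a simpler proof of it.

\begin{thm}(\cite[Theorem 1.3]{Che21})\label{main}
For every knot $K\subset S^3$ and every $t\in[0,\frac2p]$,
\[
\Upsilon_K(pt)-\frac{(p-1)(q+1)t}{2}\le\Upsilon_{K_{p,q}}(t)\le\Upsilon_K(pt)-\frac{(p-1)(q-1)t}{2}.
\]
\end{thm}

Chen's proof, the only one we are aware of, has two stages. For $q=pn+1$ it uses a Heegaard diagram of Hedden \cite{Hed05,Hed09}, in which the meridian is wound along a longitude. The generators are sorted into families, their Alexander gradings are compared family by family, and an additive constant is imported from \cite{Hed09}. The other values of $q$ are then reached through Van Cott's cobordisms, which require the additivity of $\Upsilon$, its four-genus bound, and its values on torus knots.

We keep Hedden's idea of presenting both knots on one diagram, and Chen's observation that a comparison of Alexander gradings on all generators bounds $\Upsilon$. What is new is the way the comparison is obtained. We leave both the meridian and the cable straight, and move the $\alpha$-curves off a long arc of the cable. We never need to know where they go. The relative gradings are visible on the meridian alone. The additive constant is fixed by the symmetry of the Alexander polynomial, and it comes out as
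\begin{equation}\label{lattice}
\sum_{j=0}^{p-1}\fl{\frac{jq}{p}}=\frac{(p-1)(q-1)}{2}.
\end{equation}
(This classical identity holds because $\fl{jq/p}+\fl{(p-j)q/p}=q-1$ for $0<j<p$.) The argument works for every $q$, of either sign, so the second stage disappears. From Floer theory it uses only the definition of $\Upsilon$ and the two properties that characterize the Alexander grading.

The same comparison gives bounds on the interval $[\frac2p,2-\frac2p]$, which was left open in \cite{Che21}. Given $t\in[0,2]$, write
\[
pt=2i+s,\qquad i\in\{0,\dots,p-1\},\quad s\in[0,2],
\]
and for $l\in\{0,\dots,p-1\}$ put
\[
f_l(t)=2\sum_{j=0}^{i-1}\fl{\frac{jq+l}{p}}+s\fl{\frac{iq+l}{p}}-t\left(\frac{(p-1)(q-1)}{2}+l\right).
\]

\begin{thm}\label{full}
For every knot $K\subset S^3$ and every $t\in[0,2]$,
\[
\min_l f_l(t)\le\Upsilon_{K_{p,q}}(t)-\Upsilon_K(s)\le\max_l f_l(t).
\]
\end{thm}

Theorem~\ref{main} is the case $i=0$. For positive cables we obtain an approximate analogue of Litherland's formula for signatures \cite{Lit79}.

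\begin{cor}\label{cor}
If $q>0$, then for every knot $K\subset S^3$ and every $t\in[0,2]$,
\[
-\max\{i(2-t),\,(p-1-i)t\}\le\Upsilon_{K_{p,q}}(t)-\Upsilon_K(s)-\Upsilon_{T_{p,q}}(t)\le0.
\]
\end{cor}

Tange \cite{Tan17} proved the upper bound when $K_{p,q}$ is an $L$-space knot, and showed that it is an equality if moreover $q\ge2g(K)p$.

We close with some other related work. Hedden and Raoux \cite{HR23} use Hedden's diagram, followed by cobordisms, to bound $\tau$-invariants of braided satellites in other three-manifolds. Lines of slope $q/p$ and the shift \eqref{lattice} also appear in the cabling theorem of Hanselman and Watson \cite{HW23}. That theorem rests on bordered Floer homology, and its immersed curves omit the diagonal arrows of $CFK^\infty$, which enter the definition of $\Upsilon$. Finally, our use of the Maslov gradings of several base points in Section 4 is in the spirit of Alishahi's $\Upsilon$ for graphs \cite{Ali22}; see also \cite{BD26}.

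\medskip
\textbf{Outline.} Section 2 fixes conventions. Section 3 contains the complete proof of Theorem~\ref{main}. Theorem~\ref{full} and Corollary~\ref{cor} are proved in Section 4.

\section{Preliminaries}

Floer complexes have coefficients in $\mathbb F=\Z/2\Z$. The facts recalled here are standard; see \cite{OS04a,OS04b}.

Let $(\Sigma,\ba,\bb)$ be a genus $g$ Heegaard diagram of $S^3=U_\alpha\cup_\Sigma U_\beta$, with $\Sigma$ oriented as $\partial U_\alpha$. Since the manifold is $S^3$, admissibility is automatic. A \emph{generator} is a point $\x\in\mathbb T_\alpha\cap\mathbb T_\beta$. Any two generators $\x,\y$ are connected by a Whitney disk. Its domain $D$ is a $2$-chain on $\Sigma$ whose boundary runs from $\x$ to $\y$ along $\ba$, and from $\y$ to $\x$ along $\bb$.

Orient the curves so that $\det(\alpha_i\cdot\beta_k)=1$. If each entry is written as a signed count of intersection points, the expansion of this determinant has one term $\varepsilon(\x)=\pm1$ for each generator $\x$. This sign equals $(-1)^{M(\x)}$, where $M$ is the Maslov grading defined by any base point $w$. For a function $F$ on the generators, set
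\[
\langle F\rangle=\sum_{\x}\varepsilon(\x)F(\x).
\]
Then $\langle1\rangle=1$, so \emph{a constant function $F$ has value $\langle F\rangle$}.

Two base points $(w,z)$ specify a knot $K$: join them by an arc in $\Sigma\setminus\ba$ and by an arc in $\Sigma\setminus\bb$, and push these arcs into $U_\alpha$ and $U_\beta$ respectively. We may ignore the orientation of $K$, since $\Upsilon_K$ does not depend on it \cite{OSS17}. The Alexander grading $A$ of the pair $(w,z)$ satisfies
\begin{equation}\label{relative}
A(\x)-A(\y)=n_z(D)-n_w(D)
\end{equation}
for $D$ as above. It is normalized so that $\sum_\x\varepsilon(\x)X^{A(\x)}$ is the symmetrized Alexander polynomial. A symmetric Laurent polynomial has derivative zero at $X=1$, so
\begin{equation}\label{absolute}
\langle A\rangle=0.
\end{equation}

We use Livingston's description of $\Upsilon$ \cite{Liv17}. The complex underlying $CFK^\infty(K)$ is $CF^\infty(\Sigma,\ba,\bb,w)$, whose homology in degree zero is $\mathbb F$. Give $U^{-k}\x$ the level $k+\frac t2A(\x)$, and give a chain the largest level of its terms. For $t\in[0,2]$, the number $\Upsilon_K(t)$ is $-2$ times the least level of a cycle representing the nonzero class of degree zero.

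The chains of degree zero have as a basis the elements $U^{M(\x)/2}\x$ with $M(\x)$ even. Let $\mathcal Z$ be the collection of sets $\xi$ of such generators for which $\sum_{\x\in\xi}U^{M(\x)/2}\x$ is a cycle and not a boundary. The description above then reads
\begin{equation}\label{upsilon}
\Upsilon_K(t)=\max_{\xi\in\mathcal Z}\ \min_{\x\in\xi}\ \bigl(M(\x)-tA(\x)\bigr),\qquad 0\le t\le2.
\end{equation}
Neither $M$ nor $\mathcal Z$ involves $z$. When a diagram carries several base points, we use one generic path of almost complex structures for all of them.

\section{Proof of the main theorem}

In Subsection 3.1 we place $K$ and $K_{p,q}$ on one diagram. In Subsection 3.2 we compare their Alexander gradings and deduce Theorem~\ref{main}.

\subsection{A diagram for the $(p,q)$-cable}

Let $N$ be a tubular neighborhood of $K$. Identify $\partial N$ with $\R^2/\Z^2$ so that the horizontal axis, directed to the right, is the Seifert longitude $\lambda$, and the vertical axis, directed upward, is the meridian $\mu$. The usual orientation of the plane then orients $\partial N$ as the boundary of the knot exterior. The cable $K_{p,q}$ is the straight line
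\[
c(u)=(u,\,qu/p),\qquad u\in\R/p\Z.
\]
It crosses $\mu$ from left to right at the $p$ points $c(0),\dots,c(p-1)$. For $0\le j\le p$ choose $u_j\in(j-1,j)$, with $u_p-u_0<p$, and set
\[
z_j=c(u_j),\qquad \delta=c([u_0,u_p]).
\]
Thus $\delta$ is an embedded arc which passes through $z_0,c(0),z_1,\dots,c(p-1),z_p$ in this order.

Choose a tunnel system for $K$. That is, attach $1$-handles to $N$ so that the result $U_\beta$ and the closure $U_\alpha$ of its complement are both handlebodies. After an isotopy, the feet of the handles lie in a small open disk $B\subset\partial N$ disjoint from $\lambda$, $\mu$, and the cable. The Heegaard surface $\Sigma=\partial U_\alpha$ then contains the once-punctured torus $P=\partial N\setminus B$. Let $\beta_1,\dots,\beta_{g-1}$ be the belt circles of the handles, and let $\beta_g=\mu$.

Finally, choose attaching curves $\alpha_1,\dots,\alpha_g$ for $U_\alpha$, transverse to $\bb$ and \emph{disjoint from $\delta$}. To find them, start with any attaching curves. Some isotopy of $\Sigma$ shrinks the arc $\delta$ into their complement, and the inverse isotopy moves them off $\delta$.

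\begin{lem}\label{diagram}
In the diagram $(\Sigma,\ba,\bb)$,
\begin{enumerate}
\item the pair $(z_0,z_p)$ specifies $K_{p,q}$;
\item the pair $(z_j,z_{j+1})$ specifies $K$, for each $0\le j\le p-1$.
\end{enumerate}
\end{lem}

\begin{proof}
The arc $\delta$ misses $\ba$, and the rest of the cable misses $\bb$. This gives (1). The subarc of $\delta$ from $z_j$ to $z_{j+1}$ misses $\ba$ and crosses $\mu$ once. Complete it to a simple closed curve by an arc in $P\setminus\mu$; such an arc misses $\bb$. A simple closed curve on $\partial N$ that crosses the meridian exactly once is isotopic to $K$. This gives (2).
\end{proof}

\subsection{Alexander gradings and Upsilon of the $(p,q)$-cable}

Write $A'$ for the Alexander grading of $(z_0,z_p)$, and $A_j$ for that of $(z_j,z_{j+1})$. Each generator $\x$ has exactly one coordinate $x_\mu$ on $\mu$. For $0\le j\le p-1$, let $\gamma_j$ be the arc of $\mu$ that runs upward from $c(0)$ to $c(j)$, of length $jq/p-\fl{jq/p}$. Its endpoints lie on $\delta$, hence off $\ba$. Define
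\[
\chi_j(\x)=\begin{cases}1&\text{if }x_\mu\in\gamma_j,\\0&\text{otherwise,}\end{cases}
\qquad\qquad l(\x)=\sum_{j=0}^{p-1}\chi_j(\x).
\]
Since $\gamma_0$ is a point, $\chi_0=0$, and therefore $0\le l(\x)\le p-1$.

The next proposition is the counterpart, for arbitrary $q$, of \cite[Proposition 3.2]{Che21}.

\begin{prop}\label{comparison}
Every generator $\x$ satisfies
\begin{align}
A_j(\x)&=A_0(\x)+\fl{\frac{jq}{p}}+\chi_j(\x)\qquad(0\le j\le p-1),\label{Aj}\\
A'(\x)&=pA_0(\x)+\frac{(p-1)(q-1)}{2}+l(\x).\label{Aprime}
\end{align}
\end{prop}

We need two lemmas. The first gives \eqref{Aj} up to a constant, and the second finds the constant.

\begin{lem}\label{constant}
The function $A_j-A_0-\chi_j$ is constant on the generators.
\end{lem}

\begin{proof}
Let $D$ be a domain from $\x$ to $\y$, and let $m_j$ be the multiplicity of $\partial D$ along $\mu$ at $c(j)$. This is the multiplicity of $D$ just left of $c(j)$ minus the multiplicity just right of it. Between $z_j$ and $z_{j+1}$, the arc $\delta$ meets $\ba\cup\bb$ only at $c(j)$. Hence, by \eqref{relative},
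\[
A_j(\x)-A_j(\y)=n_{z_{j+1}}(D)-n_{z_j}(D)=-m_j.
\]
The part of $\partial D$ on $\mu$ is a $1$-chain from $y_\mu$ to $x_\mu$. As we move upward along $\mu$, its multiplicity rises by one at $y_\mu$, drops by one at $x_\mu$, and changes nowhere else. Moving along $\gamma_j$, we get $m_j-m_0=\chi_j(\y)-\chi_j(\x)$. Therefore
\[
(A_j-A_0)(\x)-(A_j-A_0)(\y)=\chi_j(\x)-\chi_j(\y).\qedhere
\]
\end{proof}

\begin{lem}\label{average}
$\langle\chi_j\rangle=-\fl{jq/p}$.
\end{lem}

\begin{proof}
For a $1$-chain $\sigma$ on $\Sigma$ with endpoints off $\ba$, let $v(\sigma)\in\Z^g$ be the column of intersection numbers $\alpha_i\cdot\sigma$, and put
\[
L(\sigma)=\det\bigl(v(\beta_1),\dots,v(\beta_{g-1}),v(\sigma)\bigr).
\]
The function $L$ is additive, its value on a cycle depends only on the class in $H_1(\Sigma)$, and $L(\mu)=1$. The expansion of $L(\gamma_j)$ consists of those terms $\varepsilon(\x)$ of $L(\mu)$ for which $x_\mu\in\gamma_j$. Thus $\langle\chi_j\rangle=L(\gamma_j)$.

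The knot exterior is $U_\alpha$ with $2$-handles attached along $\beta_1,\dots,\beta_{g-1}$. So $v$ identifies its first homology with $\Z^g$ modulo the span of $v(\beta_1),\dots,v(\beta_{g-1})$. Since $\lambda$ is null-homologous in the exterior, $v(\lambda)$ lies in this span, and $L(\lambda)=0$.

Now let $\delta_j=c([0,j])\subset\delta$. This arc misses $\ba$, so $L(\delta_j)=0$. The loop $\delta_j-\gamma_j$ lies in $P$, and it lifts to a path in $\R^2$ from $(0,0)$ to $(j,\fl{jq/p})$. As $H_1(P)\to H_1(\partial N)$ is an isomorphism, the loop is homologous in $P$ to $j\lambda+\fl{jq/p}\mu$. Applying $L$ gives $-L(\gamma_j)=\fl{jq/p}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{comparison}]
By \eqref{absolute} and Lemma~\ref{average}, the constant in Lemma~\ref{constant} is $\langle A_j-A_0-\chi_j\rangle=\fl{jq/p}$. This is \eqref{Aj}. Next, the differences $n_{z_{j+1}}-n_{z_j}$ add up to $n_{z_p}-n_{z_0}$. So $A'-\sum_jA_j$ is constant by \eqref{relative}, and it is zero by \eqref{absolute}. Summing \eqref{Aj} over $j$ and using \eqref{lattice} gives \eqref{Aprime}.
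\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Define $M$ and $\mathcal Z$ using $w=z_0$, and let $0\le t\le\frac2p$. By \eqref{Aprime} and the bounds $0\le l\le p-1$, on every generator we have
\[
(M-ptA_0)-\frac{(p-1)(q+1)t}{2}\ \le\ M-tA'\ \le\ (M-ptA_0)-\frac{(p-1)(q-1)t}{2}.
\]
Apply $\max_{\xi\in\mathcal Z}\min_{\x\in\xi}$ throughout. By Lemma~\ref{diagram} and \eqref{upsilon}, this turns $M-tA'$ into $\Upsilon_{K_{p,q}}(t)$, and, since $pt\le2$, it turns $M-ptA_0$ into $\Upsilon_K(pt)$.
\end{proof}

\section{Applications}

\subsection{Bounds on the whole interval}

The proof above computes $\Upsilon_K$ from the pair $(z_0,z_1)$. For larger $t$ we use $(z_i,z_{i+1})$ instead. This calls for two facts about changing the first base point.

First, the Maslov gradings $M_w$ and $M_z$ defined by the two base points of a knot in $S^3$ satisfy
\begin{equation}\label{maslov}
M_w-M_z=2A;
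\end{equation}
see, for example, \cite{Zem19}. Second, $\mathcal Z$ does not depend on $w$. Indeed, setting $U=1$ gives a complex whose differential counts all holomorphic disks of index one, and which is $\Z/2\Z$-graded by $\varepsilon$. No base point enters its definition. For each $k$, setting $U=1$ identifies the degree $k$ part of $CF^\infty$ with the part of this complex of the same parity, compatibly with the differentials. Hence $\mathcal Z$ is the set of its even cycles that are not boundaries.

From now on we abbreviate
\[
h=\frac{(p-1)(q-1)}{2},\qquad a_j(l)=\fl{\frac{jq+l}{p}}.
\]

\begin{proof}[Proof of Theorem~\ref{full}]
Let $r_j\in\{0,\dots,p-1\}$ be the residue of $jq$ modulo $p$. Each residue occurs once, and $\gamma_j$ has length $r_j/p$. The arcs $\gamma_j$ are nested, so if $l(\x)=l$, then $x_\mu$ lies on exactly the $l$ longest of them. In other words, $\chi_j(\x)=1$ if and only if $r_j\ge p-l$. Equation \eqref{Aj} therefore becomes
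\[
A_j(\x)=A_0(\x)+a_j(l).
\]
Let $M_j$ be the Maslov grading defined by $z_j$. By \eqref{maslov}, $M_0-M_i=2\sum_{j<i}A_j$. Using \eqref{Aprime}, we find that at the generator $\x$,
\begin{align*}
(M_0-tA')-(M_i-sA_i)&=2\sum_{j<i}A_j+sA_i-tA'\\
&=(2i+s-pt)A_0+f_l(t)=f_l(t).
\end{align*}
So on all generators, this difference lies between $\min_lf_l(t)$ and $\max_lf_l(t)$. Now apply \eqref{upsilon} to the pairs $(z_0,z_p)$ and $(z_i,z_{i+1})$. They specify $K_{p,q}$ and $K$, and they have the same $\mathcal Z$.
\end{proof}

\subsection{Comparison with the torus knot}

Suppose $q>0$, and let $S\subset\Z_{\ge0}$ be the set of nonnegative integer combinations of $p$ and $q$. Borodzik and Livingston \cite[Proposition 4.4]{BL16} showed that
\begin{equation}\label{torus}
\Upsilon_{T_{p,q}}(t)=\max_m\bigl(-2\,\#(S\cap[0,m))-t(h-m)\bigr),
\end{equation}
where $m$ runs over $\{0,\dots,2h\}$. We may let $m$ run over all of $\Z$. Indeed, the expression is nondecreasing for $m\le0$, and it is nonincreasing for $m\ge2h$ because $S$ contains every integer from $2h$ on.

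\begin{lem}\label{max}
If $q>0$, then $\max_lf_l(t)=\Upsilon_{T_{p,q}}(t)$.
\end{lem}

\begin{proof}
Theorem~\ref{full} for the unknot gives $\Upsilon_{T_{p,q}}(t)\le\max_lf_l(t)$. For the converse, fix $l$, write $a_j=a_j(l)$, and take $m=pa_i-l$. Each element of $S$ is uniquely of the form $jq+kp$ with $0\le j<p$ and $k\ge0$, and it is less than $m$ exactly when $k+a_j<a_i$. Since $a_j$ is nondecreasing in $j$, it follows that $\#(S\cap[0,m))=\sum_{j<i}(a_i-a_j)$. By \eqref{torus},
\[
\Upsilon_{T_{p,q}}(t)\ge-2\sum_{j<i}(a_i-a_j)-t(h+l-pa_i)=f_l(t).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
By Theorem~\ref{full} and Lemma~\ref{max}, it suffices to show that any two of the numbers $f_l(t)$ differ by at most $\max\{i(2-t),(p-1-i)t\}$. Exactly $l$ of the residues $r_j$ are at least $p-l$, so $\sum_ja_j(l)=h+l$ by \eqref{lattice}. Hence
\[
f_l(t)=\sum_{j=0}^{p-1}b_j\,a_j(l),\qquad
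b_j=\begin{cases}2-t&j<i,\\ s-t&j=i,\\ -t&j>i.\end{cases}
\]
For $l<l'$, each $a_j(l')-a_j(l)$ is $0$ or $1$. So $f_{l'}(t)-f_l(t)$ is a sum of some of the $b_j$. All the $b_j$ add up to $2i+s-pt=0$, so the positive ones and the negative ones have the same total size, and this total bounds $|f_{l'}(t)-f_l(t)|$. It equals $i(2-t)$ if $s\le t$, and $(p-1-i)t$ if $s\ge t$.
\end{proof}

\begin{rmk}
The mirror of $K_{p,q}$ is the $(p,-q)$-cable of the mirror of $K$, and mirroring negates $\Upsilon$. For $q<0$, Corollary~\ref{cor} therefore gives $\Upsilon_{K_{p,q}}(t)\ge\Upsilon_K(s)+\Upsilon_{T_{p,q}}(t)$.
\end{rmk}

\end{document}
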